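\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\k{{\Bbbk}}
\def\l{{\lambda}}
\def\sl{\mathfrak{sl}}
\newcommand{\id}{\mathrm{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Kom}{\operatorname{Kom}}
\newcommand{\Fil}{\operatorname{Fil}}
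\newcommand{\rad}{\operatorname{rad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title[Equivalences from triangulated $\sl_2$ actions]{Equivalences from $\sl_2$ actions on triangulated categories, with and without enhancements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that opposite weight categories of an integrable categorical $\sl_2$ action on triangulated categories are equivalent as soon as one of the two has an enhancement. No grading, finiteness or vanishing of Ext groups is needed, and the action need not lift to the enhancement. We also construct an action on triangulated categories without enhancements in which two opposite weight categories are not equivalent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lifting the reflection}
Suppose that $\sl_2$ acts on categories $\D(\l)$ through functors $\E$ and $\F$. Following Chuang and Rouquier \cite{CR}, one lifts the reflection $t\in SL_2$ to the Rickard complex
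$$\Theta_*=\bigl[\,\cdots\to\F^{(\l+2)}\E^{(2)}\to\F^{(\l+1)}\E\to\F^{(\l)}\,\bigr].$$
This complex is invertible up to homotopy \cite{R,V}, so it identifies complexes over $\D(\l)$ with complexes over $\D(-\l)$. When the weight categories are already triangulated, one wants to identify $\D(\l)$ and $\D(-\l)$ themselves. This is a different problem, because a complex in a triangulated category need not have a total object, and total objects are not functorial.

Cautis, Kamnitzer and Licata \cite[Theorem 2.8]{CKL} obtained such an equivalence under three assumptions.
\begin{enumerate}
\item[(a)] Positivity: the action is graded, and each $\F^{(r)}$ has no endomorphisms of negative degree and only scalars in degree zero.
\item[(b)] Kernels: the functors and natural transformations lift to triangulated categories of kernels, in which one can take cones.
\item[(c)] Finiteness: the categories of kernels are Krull--Schmidt, and there are finitely many weights.
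\end{enumerate}
Later work made the axioms easier to check \cite{CKL2,C2}, but retains positivity. This is a real restriction. It fails for every non-zero action whose grading shift is trivial or periodic.

\subsection{The equivalence}
Our main result, Theorem \ref{th:main}, removes all three assumptions. It asks only that the one category $\D(-\l)$ be the homotopy category of a stable $\infty$-category, for instance of a pretriangulated DG category. The functors $\E$ and $\F$ are not required to respect this enhancement. (Exact functors need not lift to enhancements; see \cite{CO}.) If kernels are given, as in (b), then the enhancement is unnecessary too. We thus recover the theorem of \cite{CKL} without positivity and without the Krull--Schmidt property.

In \cite{CKL} the convolution of $\Theta_*$ is built by showing that the groups containing the obstructions are zero. For a general action they are not. We use instead that the complex $\Hom(\Theta_sX,\Theta_*Y)$ is always exact in degrees less than $s$. This lets us treat $\Theta_*$ much like a projective resolution.

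\subsection{Two counterexamples}
It is then natural to hope that the theorem holds for all triangulated categories. It does not. In Theorem \ref{th:counter} we construct, over any field, an action with weights $\pm1,\pm3$ for which there is no equivalence of any kind between $\D(1)$ and $\D(-1)$.

One may also ask, as in \cite[\S1.1]{CKL}, whether the commutation relation between $\E$ and $\F$ is enough without the nil affine Hecke algebra. Proposition \ref{prop:naive} shows that it is not.

\subsection{Related work}
We take two facts about $\Theta_*$ from Rouquier \cite{R} and Vera \cite{V} (Theorem \ref{th:input}). Commutation rules of the kind we use were obtained earlier, under positivity, by Cautis \cite{C1}. Anno and Logvinenko \cite{AL} used an adjunction in place of Ext vanishing to show that the three-term complex defining a $\mathbb{P}$-twist has a unique convolution. Our use of filtered objects is modelled on Beilinson's realization functor \cite{Be}. The induction in section \ref{sec:proof} follows the isotypic filtration, as in \cite{CR,HLLY}.

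Triangulated categories without enhancements were found by Muro, Schwede and Strickland \cite{MSS} and, over a field, by Rizzardo and Van den Bergh \cite{RV}. Our counterexample borrows one idea from each: a non-split square-zero extension from the first, and a Hochschild class given by a polyvector field from the second.

\section{Triangulated $\sl_2$ actions and their reflections}

\subsection{Triangulated $\sl_2$ actions}
Fix a field $\k$. Let $\cU$ be the idempotent complete $\k$-linear 2-category associated with $\sl_2$ \cite{R,L,Br}, presented as in \cite[\S3.2]{V}. Its objects are the integers. It is generated by 1-morphisms $\E:\nu\to\nu+2$ and $\F:\nu\to\nu-2$ and by 2-morphisms
$$x:\F\to\F,\qquad \tau:\F^2\to\F^2,\qquad \eta:\id\to\F\E,\qquad \varepsilon:\E\F\to\id.$$
Here $x$ and $\tau$ satisfy the nil affine Hecke relations, and $\eta$ and $\varepsilon$ form an adjunction. With $\sigma=\varepsilon\F\E\circ\E\tau\E\circ\E\F\eta$, the following maps are required to be invertible in weight $\nu$:
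\begin{equation}\label{eq:rho}
\begin{aligned}
(\sigma,\ \varepsilon\circ\E x^i)_{0\le i<\nu}&:\ \E\F\to\F\E\oplus\id^{\oplus\nu}&&(\nu\ge0),\\
(\sigma,\ x^i\E\circ\eta)_{0\le i<-\nu}&:\ \E\F\oplus\id^{\oplus-\nu}\to\F\E&&(\nu\le0).
\end{aligned}
\end{equation}
The 2-category $\cU$ is graded, but we allow the grading shift to act trivially, and we omit it from the notation. The 1-morphisms $\E$ and $\F$ are biadjoint \cite{Br}. Their powers $\E^r,\F^r$ are sums of $r!$ copies of the divided powers $\E^{(r)},\F^{(r)}$. On weight $\nu\le b-a$ one has
\begin{equation}\label{eq:comm}
\F^{(b)}\E^{(a)}\cong\bigoplus_{i\ge0}\bigl(\E^{(a-i)}\F^{(b-i)}\bigr)^{\oplus\binom{b-a-\nu}{i}}
\end{equation}
(see \cite[\S3.2]{V}).

A \textbf{triangulated $\sl_2$ action} is a $\k$-linear action of $\cU$ on triangulated categories $\D(\nu)$ by exact functors and by natural transformations compatible with $[1]$. If the categories are idempotent complete, this just means giving $\E,\F,x,\tau,\eta,\varepsilon$ as above. The action is \textbf{integrable} if every object is killed by a power of $\E$ and by a power of $\F$.

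We say that the action is \textbf{given by kernels} if it factors as an additive 2-functor $\cU\to\cK$ followed by an action $\mathcal G\mapsto\Phi_{\mathcal G}$ of $\cK$ by exact functors, where
\begin{enumerate}
\item the categories $\cK(\nu,\nu')$ are triangulated, composition commutes with $[1]$, and the identity kernel of $\nu$ is zero for $|\nu|\gg0$;
\item the functor $\mathcal G\mapsto\Phi_{\mathcal G}(X)$ is exact, naturally in $X$.
\end{enumerate}
The enhanced strong actions of \cite{CKL} are of this form. For the comparison of their axioms with those of $\cU$, see \cite[Remark 2.2]{CKL2} and \cite{CL}.

A triangulated category is \textbf{topological} if it is equivalent to the homotopy category of a stable $\infty$-category \cite[Chapter 1]{Lu}.

\subsection{The Rickard complex}
For $\l\in\Z$, the complex $\Theta_*:\l\to-\l$ has the term
$$\Theta_s=\F^{(\l+s)}\E^{(s)},\qquad s\ge\max(0,-\l),$$
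in homological degree $s$. The differential $d_s$ includes $\Theta_s$ in $\F^{(\l+s-1)}\F\E\E^{(s-1)}$ and applies the counit $\F\E\to\id$.

We write $\Kom$ for the homotopy category of bounded complexes over an additive category. Its shift is denoted by $\Sigma$, so that $(\Sigma C)_s=C_{s-1}$. In contrast, $C_*[1]$ means that $[1]$ is applied to each term.

\begin{Theorem}[Rouquier \cite{R}, Vera {\cite[Theorem 1.3]{V}}]\label{th:input}\
\begin{enumerate}
\item There is a homotopy equivalence $\F\Theta_*\simeq\Sigma\Theta_*\E$ of complexes in $\cU$.
\item For an integrable action of $\cU$ on additive categories, $\Theta_*$ induces an equivalence $\Kom(\D(\l))\to\Kom(\D(-\l))$.
\end{enumerate}
\end{Theorem}

In these references the differential goes in the other direction. The two forms are exchanged by the symmetry of $\cU$ which fixes $\E,\F$ and reverses 2-morphisms \cite{L}. The inverse in (2) is the adjoint complex, whose terms again lie in $\cU$, so the categories need not be idempotent complete.

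\subsection{The main theorem}
Convolutions are recalled in section \ref{sec:post}.

\begin{Theorem}\label{th:main}
Consider an integrable triangulated $\sl_2$ action, and let $\l\ge0$.
\begin{enumerate}
\item For each $X\in\D(\l)$, the complex $\Theta_*X$ has a convolution, which is unique up to isomorphism.
\item If $\D(-\l)$ is topological, there is an exact equivalence $\T:\D(\l)\to\D(-\l)$ which takes each $X$ to this convolution. It is $\k$-linear if the enhancement is.
\item If the action is given by kernels, then $\Theta_*$ has a convolution in $\cK(\l,-\l)$, unique up to isomorphism, and this induces an equivalence $\T:\D(\l)\to\D(-\l)$.
\end{enumerate}
In both cases $\T$ acts on Grothendieck groups by the reflection $t=\sum_s(-1)^s[\Theta_s]$.
\end{Theorem}

By the symmetry of $\cU$ which exchanges $\E$ and $\F$, the categories $\D(\l)$ and $\D(-\l)$ are therefore equivalent whenever either one is topological. This hypothesis cannot be dropped.

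\begin{Theorem}\label{th:counter}
Over every field $\k$ there is a triangulated $\sl_2$ action on Krull--Schmidt categories $\D(-3),\D(-1),\D(1),\D(3)$ such that $\D(1)$ and $\D(-1)$ are not equivalent, even as ordinary categories.
\end{Theorem}

We construct $\T$ in section \ref{sec:construct} and show that it is an equivalence in section \ref{sec:proof}. Theorem \ref{th:counter} is proved in section \ref{sec:counter}, which can be read independently.

\section{Preliminaries}

Only Verdier's axioms are used in this section.

\subsection{Postnikov systems}\label{sec:post}
Let $(C_*,d)$ be a bounded complex in degrees $\ge0$ in a triangulated category. A \textbf{Postnikov system} for $C_*$ is a sequence of distinguished triangles
\begin{equation}\label{eq:post}
R_s\xrightarrow{g_s}C_s\xrightarrow{h_s}R_{s-1}\to R_s[1],\qquad s\ge0,
\end{equation}
with $R_{-1}=0$ and $g_{s-1}h_s=d_s$. Put $B_s=R_s[s]$. The maps $B_{s-1}\to B_s$ are isomorphisms for large $s$, and the eventual value of $B_s$ is called a \textbf{convolution} of $C_*$.

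\begin{Lemma}\label{lem:cycles}
Suppose the triangles \eqref{eq:post} are given up to index $s$. Let $H$ be a homological functor to an abelian category such that $H(C_*[q])$ is exact in degrees $<s$ for all $q\in\Z$. Then $H(h_s)$ is an epimorphism, and
$$0\to H(R_s)\xrightarrow{g_s}H(C_s)\xrightarrow{d_s}H(C_{s-1})$$
is exact.
\end{Lemma}

\begin{proof}
For $s=0$ the map $g_0$ is invertible. Let $s>0$. By induction, $g_{s-1}$ identifies $H(R_{s-1}[q])$ with the cycles in $H(C_{s-1}[q])$. These are all boundaries, so $H(h_s[q])$ is an epimorphism for every $q$. The long exact sequence of \eqref{eq:post} now identifies $H(R_s)$ with $\ker H(h_s)=\ker H(d_s)$.
\end{proof}

We will use this for $H=\Hom(P,-)$, and also for $H=\Hom(-,P)$ with values in the opposite of the category of abelian groups. In the second case it identifies $\Hom(R_s,P)$ with $\coker\Hom(d_s,P)$.

\begin{Proposition}\label{prop:conv}
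Suppose that $\Hom(C_s,C_*[q])$ is exact in degrees $<s$ for all $s$ and $q$. Then $C_*$ has a Postnikov system, and any two are isomorphic.
\end{Proposition}

\begin{proof}
Assume the system has been built up to index $s-1$. Apply Lemma \ref{lem:cycles} at this index with $H=\Hom(C_s,-)$. Since $d_{s-1}d_s=0$, there is exactly one $h_s:C_s\to R_{s-1}$ with $g_{s-1}h_s=d_s$. It determines the next triangle, up to an isomorphism which is the identity on $C_s$ and $R_{s-1}$.
\end{proof}

\subsection{Verdier quotients}

\begin{Lemma}\label{lem:glue}
Let $\T:\cA\to\cB$ be exact and let $\cP$ be a class of objects of $\cA$ closed under shifts. Let $\cN$ and $\cN'$ be the thick subcategories generated by $\cP$ and by $\T\cP$. Suppose that $\T$ is bijective on $\Hom(P,Y)$ and on $\Hom(Y,P)$ for all $P\in\cP$ and $Y\in\cA$, and that $\cA/\cN\to\cB/\cN'$ is fully faithful. Then $\T$ is fully faithful.
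\end{Lemma}

\begin{proof}
By the five lemma, the bijectivity extends to all $P\in\cN$. Hence $\T\cN$ is a triangulated subcategory, and $\cN'$ consists of the summands of its objects. It follows that any map $\T X\to\T Y$ which factors through $\cN'$ is in the image of $\T$.

Let $u:\T X\to\T Y$. Since the functor on quotients is full, there are a distinguished triangle
$$P[-1]\xrightarrow{w}X'\xrightarrow{j}X\to P,\qquad P\in\cN,$$
and a map $a:X'\to Y$ such that $u\circ\T j-\T a$ factors through $\cN'$. After changing $a$ we have $u\circ\T j=\T a$. Then $\T(aw)=0$, so $aw=0$ and $a=fj$ for some $f$. The difference $u-\T f$ factors through $\T P$, so it is in the image of $\T$. Thus $\T$ is full.

Suppose $\T f=0$ for some $f:X\to Y$. Then $f$ vanishes in $\cA/\cN$, so it factors as $X\xrightarrow{a}P\xrightarrow{b}Y$ with $P\in\cN$. Take a distinguished triangle $Y'\xrightarrow{c}P\xrightarrow{b}Y\to Y'[1]$. The map $\T a$ factors through $\T c$, so $\T a=\T(cv)$ for some $v$, by fullness. Hence $a=cv$ and $f=0$.
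\end{proof}

\section{Construction of the functor $\T$}\label{sec:construct}

Fix $\l\ge0$. A \textbf{functorial Postnikov system} is a Postnikov system for $\Theta_*X$, natural in $X\in\D(\l)$, such that the functors $B_s$ are exact and the maps $B_{s-1}\to B_s$ are compatible with $[1]$. Its convolution is an exact functor $\T:\D(\l)\to\D(-\l)$. Our aim in this section is to produce such a system in cases (2) and (3) of Theorem \ref{th:main}.

\subsection{Exactness in low degrees}
Say that an object has \textbf{depth $\ge s$} if it is a summand of $\E^sZ$ for some $Z$. In a triangulated action this property is invariant under shifts.

\begin{Lemma}\label{lem:key}
Let $\cU$ act on additive categories, and let $Y$ have weight $\l$.
\begin{enumerate}
\item $\Theta_sY$ has depth $\ge s$.
\item If $P$ has weight $-\l$ and depth $\ge s$, then $\Hom(P,\Theta_*Y)$ and $\Hom(\Theta_*Y,P)$ are exact in degrees $<s$.
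\item The same holds for $\cI(P,\Theta_*Y)$, where $\cI$ is any ideal of morphisms preserved by $\E$ and $\F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Taking $\nu=b-a$ in \eqref{eq:comm} gives $\Theta_s\cong\E^{(s)}\F^{(\l+s)}$, which proves (1). For the rest we may assume that $P=\E^sZ$. Biadjointness identifies the three complexes with
$$\Hom(Z,\F^s\Theta_*Y),\qquad\Hom(\F^s\Theta_*Y,Z),\qquad\cI(Z,\F^s\Theta_*Y).$$
Each is obtained by applying an additive functor to $\F^s\Theta_*Y$. By Theorem \ref{th:input}, this complex is homotopy equivalent to $\Sigma^s\Theta_*\E^sY$, which is zero in degrees $<s$.
\end{proof}

Together with Proposition \ref{prop:conv}, this proves Theorem \ref{th:main}(1).

Suppose that the action is given by kernels. Then $\cU$ acts on the categories $\cK(\l,\nu)$, and we can take $Y$ to be the identity kernel. The same argument shows that $\Theta_*$ has a unique convolution in $\cK(\l,-\l)$. Applying $\Phi$ to its Postnikov system gives a functorial Postnikov system.

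\subsection{Filtered objects}
Now suppose instead that $\D(-\l)$ is the homotopy category $h\cC$ of a stable $\infty$-category $\cC$. Let $\Fil$ be the stable $\infty$-category of eventually constant sequences
$$M=(0=M_{-1}\to M_0\to M_1\to\cdots)$$
in $\cC$. Put $R_sM=M_s[-s]$ and $C_sM=(M_s/M_{s-1})[-s]$. These are exact functors $\Fil\to\cC$, related by natural fibre sequences
$$R_s\xrightarrow{g_s}C_s\xrightarrow{h_s}R_{s-1}.$$
So each $M$ gives a complex $C_*M$ in $\D(-\l)$, with $d_s=g_{s-1}h_s$, together with a Postnikov system for it.

Let $\mathcal R\subset h\Fil$ be the full subcategory of those $M$ for which $C_*M$ is isomorphic, as a complex, to $\Theta_*X$ for some $X\in\D(\l)$. It is closed under shifts.

\begin{Proposition}\label{prop:fil}
For $M,M'\in\mathcal R$, the functor $C_*$ gives a bijection from $\Hom_{h\Fil}(M,M')$ to the set of chain maps $C_*M\to C_*M'$.
\end{Proposition}

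\begin{proof}
We prove by induction on $n$ the same statement for the restrictions $M_{\le n},M'_{\le n}$ to $\{0,\dots,n\}$ and the complexes truncated to degrees $\le n$. For $n=0$ it is trivial, and for large $n$ it is the proposition.

An arrow in a stable $\infty$-category is determined by its fibre sequence. So extending $M_{\le n-1}$ to $M_{\le n}$ is the same as giving an object $C_nM$ and an arrow $h_n:C_nM\to R_{n-1}M$. Thus $\Map(M_{\le n},M'_{\le n})$ is the homotopy pullback of
$$\Map(M_{\le n-1},M'_{\le n-1})\longrightarrow\Map(C_nM,R_{n-1}M')\longleftarrow\Map(C_nM,C_nM').$$
By Lemmas \ref{lem:key} and \ref{lem:cycles}, applied to $H=\Hom(C_nM[q],-)$, the right hand arrow is surjective on all homotopy groups. The Mayer--Vietoris sequence then shows that a morphism $M_{\le n}\to M'_{\le n}$ in the homotopy category is the same as a pair
$$\phi:M_{\le n-1}\to M'_{\le n-1},\qquad\phi_n:C_nM\to C_nM'$$
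with $R_{n-1}(\phi)h_n=h'_n\phi_n$. By Lemma \ref{lem:cycles} again, composition with $g'_{n-1}$ is injective on $\Hom(C_nM,R_{n-1}M')$. So this condition is equivalent to $C_{n-1}(\phi)d_n=d'_n\phi_n$, as required.
\end{proof}

For each $X\in\D(\l)$ there is an object $\M X\in\Fil$ with $C_*\M X\cong\Theta_*X$. Indeed, we can follow the proof of Proposition \ref{prop:conv}, at each step representing $h_s$ by an arrow of $\cC$ and taking its fibre. Fix these objects and isomorphisms. By Proposition \ref{prop:fil} they extend uniquely to an additive functor
$$\M:\D(\l)\to h\Fil\qquad\text{with}\qquad C_*\M=\Theta_*.$$
For the same reason, the isomorphism of complexes $\Theta_*(X[1])\cong(\Theta_*X)[1]$ lifts to a natural isomorphism $\M(X[1])\cong(\M X)[1]$. If the enhancement is $\k$-linear then so is $C_*$, and hence so is $\M$.

\subsection{Distinguished triangles}

\begin{Proposition}\label{prop:exact}
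The functor $\M$ is exact.
\end{Proposition}

\begin{proof}
Consider the additive categories whose objects are the triangles in $\D(\nu)$ and whose morphisms are the morphisms of triangles. The 2-category $\cU$ acts on them. It preserves the ideal $\cI$ of morphisms whose first two components are zero.

Let $\Delta=(X\xrightarrow{f}Y\to Z\to X[1])$ be distinguished in $\D(\l)$. Complete $\M f$ to a distinguished triangle
\begin{equation}\label{eq:W}
\M X\xrightarrow{\M f}\M Y\to W\to(\M X)[1]
\end{equation}
in $h\Fil$. Applying $C_s$ gives distinguished triangles
$$\Gamma_s=(\Theta_sX\xrightarrow{\Theta_sf}\Theta_sY\to C_sW\to(\Theta_sX)[1]),$$
which form a complex $\Gamma_*$. We construct a chain map $\phi:\Gamma_*\to\Theta_*\Delta$ whose first two components are identities.

Suppose $\phi_i$ has been chosen for $i<s$. By the axiom TR3 there is a morphism $\psi:\Gamma_s\to\Theta_s\Delta$ whose first two components are identities. It is invertible, so $\Gamma_s$ has depth $\ge s$. The error
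$$e=\phi_{s-1}d-d\psi:\Gamma_s\to\Theta_{s-1}\Delta$$
lies in $\cI$, and $de=\phi_{s-2}d^2=0$. By Lemma \ref{lem:key}(3), $e=de'$ for some $e'\in\cI(\Gamma_s,\Theta_s\Delta)$. We put $\phi_s=\psi+e'$.

Each $\phi_s$ is invertible, since its first two components are. So the third components form an isomorphism of complexes $C_*W\to\Theta_*Z$, and in particular $W\in\mathcal R$. By Proposition \ref{prop:fil}, $\phi$ lifts to an isomorphism between \eqref{eq:W} and $\M\Delta$.
\end{proof}

The functors $R_s\M$ therefore form a functorial Postnikov system.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

The triangles \eqref{eq:post} show that $[\T X]=\sum_s(-1)^s[\Theta_sX]$. So the following result completes the proof.

\begin{Theorem}
For an integrable triangulated $\sl_2$ action, the convolution $\T$ of any functorial Postnikov system is an equivalence.
\end{Theorem}

\subsection{Reductions}
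We may ignore the weights not congruent to $\l$ modulo $2$. Given $N$, consider the objects which are killed by every 1-morphism of $\cU$ with target outside $[-N,N]$. They form thick subcategories, which are preserved by $\cU$ and hence by the $B_s$.

Every object lies in one of these subcategories. This follows from integrability, since by \eqref{eq:rho} every word in $\E,\F$ is a summand of a sum of words $\F^a\E^b$, and also of a sum of words $\E^b\F^a$. So we may assume that $\D(\nu)=0$ for $|\nu|>N$, where $N=\l+2n$.

Next, it is enough to show that $\T$ is fully faithful and that its image generates $\D(-\l)$ as a thick subcategory. Indeed, the essential image is then a dense triangulated subcategory. By Thomason's theorem \cite[Theorem 2.1]{Th}, such a subcategory is determined by its image in the Grothendieck group. By Theorem \ref{th:input}(2), each $W\in\D(-\l)$ is homotopy equivalent to $\Theta_*C_*$ for a bounded complex $C_*$ over $\D(\l)$. Hence $[W]=\sum_i(-1)^i[\T C_i]$, and the image is the whole group.

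We proceed by induction on $n$. If $n<0$ both categories are zero. Let $n\ge0$. Then $\Theta_*$ lies in degrees $0,\dots,n$, and $\T\cong R_n[n]$. We abbreviate $R=R_n$ and $g=g_n$.

\subsection{Objects coming from the lowest weight}
Let $\cP$ be the class of objects $P=\E^{\l+n}Z\in\D(\l)$ with $Z\in\D(-N)$.

\begin{Lemma}\label{lem:low}
For such $P$, the object $RP$ is a non-empty direct sum of copies of $\E^{(n)}Z$. Moreover, $R$ is bijective on $\Hom(P,Y)$ and on $\Hom(Y,P)$ for every $Y\in\D(\l)$.
\end{Lemma}

\begin{proof}
The complex $\Theta_*Z$ has the single term $\E^{(N)}Z$, in degree $N$. So Theorem \ref{th:input}(1) gives
$$\Theta_*P\simeq\Sigma^nQ,\qquad Q=\F^{\l+n}\E^{(N)}Z.$$
Since $\F Z=0$, formula \eqref{eq:comm} shows that $Q$ is a sum of $(\l+n)!$ copies of $\E^{(n)}Z$.

For every $W$, the complex $\Hom(W,\Theta_*P)$ is exact in degrees $<n$. Lemma \ref{lem:cycles} and the Yoneda lemma now show that the composite
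$$\Sigma^nRP\xrightarrow{g_P}\Theta_*P\to\Sigma^nQ$$
is invertible. Thus $RP\cong Q$ has depth $\ge n$, and $g_P$ is a homotopy equivalence. Its inverse is given by a map $r:\Theta_nP\to RP$ with $rg_P=1$.

Using Theorem \ref{th:input}(2), then $g_P$, and then Lemmas \ref{lem:key} and \ref{lem:cycles}, we obtain bijections
$$\Hom(P,Y)\cong\Hom_{\Kom}(\Theta_*P,\Theta_*Y)\cong\ker\Hom(RP,d_{n,Y})\cong\Hom(RP,RY).$$
The composite sends $f$ to $Rf$, because $\Theta_nf\circ g_P=g_Y\circ Rf$. In the same way
$$\Hom(Y,P)\cong\Hom_{\Kom}(\Theta_*Y,\Theta_*P)\cong\coker\Hom(d_{n,Y},RP)\cong\Hom(RY,RP).$$
Here $f$ goes to $r\circ\Theta_nf\circ g_Y=rg_P\circ Rf=Rf$.
\end{proof}

\subsection{The induction step}
Let $\cN(-N+2i)$ be the thick subcategory generated by the objects $\E^iZ$ with $Z\in\D(-N)$. By \eqref{eq:rho}, these subcategories are preserved by $\cU$. So the action and the functorial Postnikov system descend to the quotients $\D(\nu)/\cN(\nu)$.

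The quotient of weight $-N$ is zero. So is the quotient of weight $N$, since its identity functor is a summand of $\E^N\F^N$. By induction, $\T$ induces an equivalence
$$\D(\l)/\cN(\l)\to\D(-\l)/\cN(-\l).$$
Now $\cP$ generates $\cN(\l)$, and $\T\cP$ generates $\cN(-\l)$ by Lemma \ref{lem:low}. Lemmas \ref{lem:low} and \ref{lem:glue} show that $\T$ is fully faithful. Its image generates both $\cN(-\l)$ and the quotient, so it generates $\D(-\l)$. \qed

\section{Opposite weight categories which are not equivalent}\label{sec:counter}

To prove Theorem \ref{th:counter} we start from a standard action. In each of the weights $\pm1$ we deform the endomorphism ring of one indecomposable object and of its shifts. The two objects correspond under $\F$, so the action survives. However, no equivalence can match them.

\subsection{The undeformed action}
Let $\K=\k(a,b)$ be the field of rational functions in two variables, and let $A=\K[y]/(y^3)$. The minimal categorification of highest weight $3$ \cite{CR,L} is an action on modules over the cohomology rings $\K,A,A,\K$ of the Grassmannians of $\mathbb C^3$. We forget the grading and pass to bounded complexes of finitely generated free modules. This gives an action on the Krull--Schmidt triangulated categories
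$$\cA(\pm3)=\Kom(\operatorname{proj}\K),\qquad\cA(\pm1)=\Kom(\operatorname{proj}A).$$
Between the weights $\pm1$, the functors are given by the cohomology of the flag variety,
$$\K[y,y']/(y^3,\ y^2+yy'+y'^2).$$
The map $x$ is multiplication by a Chern class, so it is nilpotent.

Let $X_1=[A\xrightarrow{y}A]\in\cA(1)$, in cohomological degrees $-1,0$, and let $X_{-1}=\F X_1$. In the basis $1,y$ of the bimodule over $\K[y']/(y'^3)$, multiplication by $y$ has matrix $\left[\begin{smallmatrix}0&-y'^2\\1&-y'\end{smallmatrix}\right]$. Cancelling the invertible entry gives
$$X_{-1}\cong[A\xrightarrow{y^2}A].$$
Both objects have local endomorphism rings with residue field $\K$. The chain endomorphisms of $X_1$ form a space of dimension $4$, and the null-homotopic ones a space of dimension $2$. So $\End(X_1)$ is two-dimensional.

Write $\rad$ for the radical of a Krull--Schmidt category. For $Y\in\cA(\nu)$ with $\nu=\pm1$, define the finite-dimensional graded vector space
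$$VY=\bigoplus_nV^nY,\qquad V^nY=\Hom(X_\nu,Y[n])/\rad(X_\nu,Y[n]).$$
It records the summands of $Y$ which are shifts of $X_\nu$. A map to or from $X_\nu$ is radical exactly when $V$ kills it. On $\cA(\pm3)$ we put $V=0$.

\begin{Lemma}\label{lem:V}
There are isomorphisms $V\F\cong V$ on $\cA(1)$ and $V\E\cong V$ on $\cA(-1)$, compatible with shifts, under which $V\varepsilon$ on $\cA(1)$ and $V\eta$ on $\cA(-1)$ are identities. All other components of $x,\tau,\eta,\varepsilon$ are killed by $V$.
\end{Lemma}

\begin{proof}
Call an object of $\cA(\pm1)$ free if it is a sum of shifts of $A$. Free objects are killed by $V$, are preserved by the functors between the weights $\pm1$, and include all objects coming from $\cA(\pm3)$. By \eqref{eq:rho}, the maps $\eta$ and $\varepsilon$ make $\E$ and $\F$ inverse equivalences between the additive quotients of $\cA(\pm1)$ by the free objects.

The functor $V$ can be computed in these quotients, so $u\mapsto\F u$ gives $V\cong V\F$. Choose $V\cong V\E$ so that $V\eta$ is the identity. Then $V\varepsilon$ is the identity, because $\F\varepsilon\circ\eta\F=1$.

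On $\cA(1)$, the map $Vx$ is a nilpotent natural endomorphism of $V$. It vanishes on each line $V(X_1[n])$, and hence everywhere by naturality. Each remaining component has a source or target killed by $V$.
\end{proof}

\begin{Lemma}\label{lem:zeta}
For $Y,Y'\in\cA(\pm1)$ there are linear maps $\zeta$ from the space of graded maps $VY\to VY'$ to $\Hom(Y,Y')$, compatible with shifts, such that:
\begin{enumerate}
\item $g\,\zeta(\alpha)f=\zeta(Vg\circ\alpha\circ Vf)$ and $V\zeta(\alpha)=0$;
\item the functors between the weights $\pm1$ take $\zeta(\alpha)$ to $\zeta(\alpha)$, and the functors to the weights $\pm3$ kill it;
\item $z=\zeta(1)\in\End(X_1)$ is non-zero.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $A$ is a symmetric algebra, there is a natural duality $\Hom(Y,Y')\cong\Hom(Y',Y)^*$. Let $z_1\in\End(X_1)$ correspond to the residue map $\End(X_1)\to\K$. It is non-zero. By naturality, its composite with a radical map, on either side, is zero. As $\End(X_1)$ has a non-zero radical, $z_1$ is not invertible, so $Vz_1=0$.

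Put $z_{-1}=\F z_1$. A radical map $j:W\to\F X_1$ can be written as $\F j'\circ\eta$, where $j'=\varepsilon\circ\E j$ is radical by Lemma \ref{lem:V}. Hence $z_{-1}j=0$. The other adjunction shows that $jz_{-1}=0$ for radical $j:\F X_1\to W$.

Composition identifies $\Hom(Y[n],X_\nu)/\rad$ with the dual of $V^nY$. So we may define $\zeta$ on maps $V^nY\to V^nY'$ by
$$\zeta(u\otimes p)=(u\,z_\nu\,p)[-n],\qquad p:Y[n]\to X_\nu,\quad u:X_\nu\to Y'[n].$$
Properties (1) and (3) are immediate, as is $\F\zeta(\alpha)=\zeta(\alpha)$ on $\cA(1)$.

Under adjunction, $\E\zeta(\alpha)$ corresponds to $\eta\circ\zeta(\alpha)=\zeta(V\eta\circ\alpha)$. On $\cA(1)$ this is zero. On $\cA(-1)$ it is $\zeta(\alpha)$, which is also the adjoint $\F\zeta(\alpha)\circ\eta$ of the map $\zeta(\alpha):\E Y\to\E Y'$. Finally, on $\cA(-1)$ the map $\F\zeta(\alpha)$ corresponds to $\zeta(\alpha)\circ\varepsilon=0$.
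\end{proof}

\subsection{The deformed categories}
An object of $\D(\nu)$ is an object $Y\in\cA(\nu)$ together with a graded $\k$-form of $VY$. The groups of morphisms are those of $\cA(\nu)$. The $\k$-forms allow us to apply $\partial_a=\partial/\partial a$ and $\partial_b=\partial/\partial b$ to the matrix of $Vf$. We define composition by
$$g*f=gf+\zeta(\partial_aVg\circ\partial_bVf).$$
In the weights $\pm3$ nothing changes.

This product is associative. Indeed, write $\alpha,\beta,\gamma$ for $Vf,Vg,Vh$. By Lemma \ref{lem:zeta}(1) and the Leibniz rule, both bracketings of $h*g*f$ equal
$$hgf+\zeta(\partial_a\gamma\,\partial_b\beta\,\alpha+\partial_a\gamma\,\beta\,\partial_b\alpha+\gamma\,\partial_a\beta\,\partial_b\alpha).$$

Call $f$ \textbf{constant} if $Vf$ is defined over $\k$. Then
\begin{equation}\label{eq:const}
g*f=gf\quad\text{if at least one of $f,g$ is constant.}
\end{equation}
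In particular, identities and direct sums are unchanged, and $\D(\nu)$ is a $\k$-linear additive category with a shift $[1]$. The two products agree modulo the square-zero ideal $\im\zeta$. So they have the same isomorphisms and the same radical, and $\D(\nu)$ is Krull--Schmidt.

We transport $\k$-forms along $\E$ and $\F$ by Lemma \ref{lem:V}. By Lemma \ref{lem:zeta}(2), $\E$ and $\F$ are then functors for the new product. They preserve constant maps, and the components of $x,\tau,\eta,\varepsilon$ are constant. By \eqref{eq:const}, these transformations are still natural and satisfy the same relations, and the maps \eqref{eq:rho} are still invertible. So $\cU$ acts on the categories $\D(\nu)$.

\subsection{The triangulation}
We declare a triangle in $\D(\nu)$ to be distinguished if it is isomorphic to a triangle of constant maps which is distinguished in $\cA(\nu)$. The functors $\E$ and $\F$ clearly preserve such triangles.

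\begin{Lemma}\label{lem:forms}
Given a composable pair of maps, a distinguished triangle or an octahedron in $\cA(\nu)$, one can choose $\k$-forms which make all of its arrows constant.
\end{Lemma}

\begin{proof}
In the first two cases $V$ gives a pair of linear maps or a bounded complex of vector spaces. In suitable bases their matrices have entries $0$ and $1$.

Consider an octahedron on $Y_1\to Y_2\to Y_3$ with cones $Y_{12},Y_{13},Y_{23}$. All of its arrows are composites of arrows in the following diagram, continued in both directions by shifts:
$$Y_2\rightrightarrows\begin{matrix}Y_3\\Y_{12}\end{matrix}\rightrightarrows Y_{13}\rightrightarrows\begin{matrix}Y_1[1]\\Y_{23}\end{matrix}\rightrightarrows Y_2[1]\rightrightarrows\begin{matrix}Y_{12}[1]\\Y_3[1]\end{matrix}\rightrightarrows Y_{13}[1].$$
Each shift of each of the six vertices occurs once. Applying $V^0$ gives vector spaces, almost all zero, and commutative squares with sides $M_i\to U_i\to M_{i+1}$ and $M_i\to W_i\to M_{i+1}$. The composites $U_{i-1}\to M_i\to U_i$ and $W_{i-1}\to M_i\to W_i$ vanish. We find bases in which all the matrices have entries $0$ and $1$.

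Suppose that $m\in M_i$ has non-zero image $m'\in M_{i+1}$. Then $m$ and its three images span a subdiagram. Choose a linear form on $M_{i+1}$ which takes $m'$ to $1$. Together with its pullbacks to $U_i,W_i,M_i$, it defines a retraction onto this subdiagram. After splitting off such summands, we may assume that every $M_i\to M_{i+1}$ is zero.

Any two flags in a vector space have a common adapted basis. So we can choose a basis of each $M_i$ adapted to both
$$\im(U_{i-1})\subset\ker(M_i\to U_i)\quad\text{and}\quad\im(W_{i-1})\subset\ker(M_i\to W_i).$$
Write $U_i=U_i'\oplus U_i''$, where $U_i'$ is the image of $M_i$. The space $U'_i$ maps to zero in $M_{i+1}$, and the non-zero images of the basis vectors of $M_i$ form a basis of it. For $U_i''$ take a basis of the kernel of $U''_i\to M_{i+1}$, together with lifts of the basis vectors which span its image. Do the same for $W_i$.
\end{proof}

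\begin{Proposition}
Each $\D(\nu)$ is triangulated.
\end{Proposition}

\begin{proof}
By \eqref{eq:const}, morphisms between two diagrams of constant maps are the same for the two products. This gives the axiom TR3. The rotation axiom and the axiom for identity maps are clear.

Consider a map, or a composable pair of maps, in $\D(\nu)$. Changing the $\k$-form of an object gives an isomorphic object, and transporting a map along such isomorphisms does not change its image under $V$. So by Lemma \ref{lem:forms} we may assume that our maps are constant.

Complete them to a distinguished triangle, or to an octahedron, in $\cA(\nu)$. Choose new $\k$-forms which make the whole diagram constant. By \eqref{eq:const} it is then a distinguished triangle, or an octahedron, in $\D(\nu)$. Our original maps are constant for both the old and the new forms. So by \eqref{eq:const} again, the identity maps of the underlying objects give an isomorphism in $\D(\nu)$ between the original map or pair and the base of the new diagram. This proves the existence of cones and the octahedral axiom.
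\end{proof}

\subsection{Proof of Theorem \ref{th:counter}}
Suppose that $\Psi:\D(1)\to\D(-1)$ is an equivalence of categories. It is automatically additive.

We first check that $\Psi(A[n])\cong\Psi(A)[n]$. Let $f$ be a non-zero radical endomorphism of an indecomposable object $Y$ in either category. Complete it to a distinguished triangle $(f,g,h)$. Both $h$ and $f[1]$ are radical. So $g$ is a weak cokernel of $f$ which is minimal, in the sense that any $u$ with $u*g=g$ is invertible. Likewise $h$ is a minimal weak cokernel of $g$. Minimal weak cokernels are unique up to isomorphism, so $Y[1]$ is determined by $f$ and the additive structure. Taking $Y=A[n]$ and $f=y$ proves the claim.

It follows that $\Psi A$ is indecomposable and has no maps to its non-zero shifts. Represent it by a minimal complex, that is, one whose differential vanishes modulo $y$. If its extreme terms were in degrees $i<j$, a map between them which is non-zero modulo $y$ would give a non-zero map $\Psi A\to\Psi A[j-i]$. So $\Psi A$ is a shift of $A$, and we may assume that $\Psi A\cong A$.

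The length of $H^n(Y)=\Hom(A[-n],Y)$ over $\End(A[-n])$ is therefore preserved by $\Psi$. (These module structures are not affected by the deformation.) So $\Psi X_1$ has cohomology of length one in degrees $-1$ and $0$, and no other cohomology. In a minimal complex, the lowest cohomology contains the socle of the first term, and the highest surjects onto the last term modulo $y$. This forces
$$\Psi X_1\cong[A\xrightarrow{y}A]\in\D(-1).$$

This object is indecomposable and is not a shift of $X_{-1}$, so $V$ kills it. Its endomorphism ring is thus an undeformed two-dimensional $\K$-algebra, which is commutative. But in the endomorphism ring of $X_1$ in $\D(1)$ we have
$$a*b-b*a=z\ne0.$$
This is a contradiction. \qed

\medskip
By Theorem \ref{th:main}, neither $\D(1)$ nor $\D(-1)$ is topological. Note that this action is ungraded. We do not know whether there is a similar example which also satisfies the positivity axiom of \cite{CKL}.

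\subsection{Actions without the nil affine Hecke algebra}
We end by showing that $x$ and $\tau$ cannot be discarded either, even when everything is enhanced.

\begin{Proposition}\label{prop:naive}
There are derived categories $\D(\nu)$ of finite-dimensional real algebras, and biadjoint functors $\E,\F$ given by bimodules, such that $\E\F\cong\F\E\oplus\id^{\oplus\nu}$ in weights $\nu\ge0$ and $\F\E\cong\E\F\oplus\id^{\oplus-\nu}$ in weights $\nu\le0$, but $\D(4)$ is not equivalent to $\D(-4)$.
\end{Proposition}

\begin{proof}
In the weights $4,2,0,-2,-4$ take the bounded derived categories of the algebras
$$\mathbb H\longleftarrow\bR\longrightarrow\bR^6\longleftarrow\bR\longrightarrow M_2(\bR),$$
where $\mathbb H$ denotes the quaternions. Take zero in all other weights. Let $\E$ and $\F$ be induction and restriction along the arrows. They are biadjoint, since the algebras are symmetric.

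For a four-dimensional central simple algebra $S$, the bimodule $S\otimes_\bR S$ is isomorphic to $S^{\oplus4}$. This gives the relation in the weights $\pm4$. In the weights $\pm2$ the two composites are $\id^{\oplus6}$ and $\id^{\oplus4}$, and in weight $0$ they coincide. Finally, the indecomposable objects of $\D(4)$ have endomorphism ring $\mathbb H$, while those of $\D(-4)$ have endomorphism ring $\bR$.
\end{proof}

\end{document}
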